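# A short proof of the structure theorem for totally dissipative actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avraham-Re'em and Peterzil proved that a nonsingular action of a locally compact second countable group is totally dissipative if and only if it is essentially smooth with compact stabilizers, if and only if it is a Krengel space. We give a short elementary proof in full generality. The isomorphism is constructed directly, by choosing the lexicographically largest point of each orbit in suitable coordinates. We also derive their recurrence theorems, and correct their version of Maharam's theorem for non-unimodular groups.

## 1. Introduction

### Setting

Let $G$ be a locally compact second countable group with left Haar measure $\lambda$. A *Borel $G$-space* is a standard Borel space $X$ with a jointly Borel action. The stabilizer of $x$ is $G_x$. A *transversal* is a set meeting every orbit exactly once. For a Borel function $\theta\ge0$ on $X$ put
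$$P\theta(x)=\int_G\theta(g^{-1}x)\,d\lambda(g).$$
This function is Borel, and $P\theta(hx)=P\theta(x)$ for every $h$ and every $x$. For $A\subseteq X$ put $R_A(x)=\{g:x\in gA\}$. If $A$ is Borel, then $P1_A(x)=\lambda(R_A(x))$.

A *nonsingular $G$-space* is a Borel $G$-space with a nonzero $\sigma$-finite quasi-invariant measure $\mu$. Let $L^1_+(\mu)$ be the set of strictly positive integrable Borel functions. Let $\nabla_g(x)=\frac{d\mu\circ g}{d\mu}(x)$, chosen jointly Borel; the Radon–Nikodym derivative of $(g,x)\mapsto(g,gx)$ with respect to $\lambda\otimes\mu$ will do. For $f\in L^1_+(\mu)$ put
$$S_f(x)=\int_G\nabla_g(x)f(gx)\,d\lambda(g).$$
Tonelli's theorem and a change of variable give
$$\int\theta\,S_f\,d\mu=\int f\,P\theta\,d\mu\qquad\text{for all Borel }\theta\ge0. \tag{1}$$

Let $\mathbf K(G)$ be the Polish space of nonempty compact subsets of $G$, with the Vietoris topology. Its Borel sets are generated by the sets $\{C:C\cap O\neq\emptyset\}$ with $O$ open. Let $W$ be a standard Borel space and $\psi:W\to\mathbf K(G)$ a Borel map whose values are subgroups. Put
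$$X_\psi=\{(w,g\psi(w)):w\in W,\ g\in G\},\qquad h(w,C)=(w,hC).$$
This is a Borel subset of $W\times\mathbf K(G)$. Indeed, it is defined by the equations $C^{-1}C=\psi(w)$ and $C\psi(w)=C$, and product and inversion are continuous on $\mathbf K(G)$.

Given probability measures $\nu$ on $W$ and $p\sim\lambda$ on $G$, equip $X_\psi$ with the image of $\nu\otimes p$ under $(w,g)\mapsto(w,g\psi(w))$. The result is the *Krengel space* of $(W,\nu,\psi)$. As in [AP], its measure is $\int\delta_w\otimes\kappa_w\,d\nu(w)$, where $\kappa_w$ is a probability equivalent to the invariant measure on $G/\psi(w)$. Other such choices of $\kappa_w$ give the same null sets.

Also as in [AP], an *isomorphism* of nonsingular $G$-spaces is a Borel bijection between invariant conull Borel sets that preserves the measure class and commutes almost everywhere with each $g$.

### The theorem

The following is the structure theorem of [AP] (Theorem G), together with the Hopf decomposition (Theorem A) and the smoothness criterion (Theorem C) on which it rests.

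**Theorem 1.** *Let $(X,\mu)$ be a nonsingular $G$-space.*

**(i)** *There is an invariant Borel set $D$ such that $\{S_f<\infty\}=D$ modulo $\mu$ for every $f\in L^1_+(\mu)$. Up to null sets, $D$ depends only on the class of $\mu$.*

**(ii)** *The following are equivalent.*

- **(a)** *The action is totally dissipative, that is, $D$ is conull.*
- **(b)** *The action is isomorphic to a Krengel space.*
- **(c)** *Modulo $\mu$, the orbit relation is smooth and stabilizers are compact. That is, on some conull Borel set all stabilizers are compact and the restricted orbit relation has a Borel transversal.*

*In (b) one can take $W$ to be a Borel transversal of $D$ and $\psi(w)=G_w$. The isomorphism is then $gw\mapsto(w,gG_w)$.*

The action is called *conservative* if $D$ is null.

### Previous work

The structure theorem is due to Krengel [Kr] for $\mathbb R$ and to Rosiński [Ro] for $\mathbb R^d$. Kaimanovich [Kai] treats the Hopf decomposition for countable groups. Arano, Isono and Marrakchi [AIM, Theorem A.29] characterize finiteness of the Hopf integral by the condition that the ergodic components are spaces $G/K$ with $K$ compact; see also [Be, §2.1]. That result describes the components one at a time. The only proof of the full Theorem 1 that I know is the one in [AP].

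Actions admitting a function $\varphi>0$ with $P\varphi<\infty$ are called *proper* by Kallenberg [Kal]. Gentner and Last [GL] study them with a measurable transversal as a standing assumption, and show that their stabilizers are compact if locally closed.

### What is new

The main contribution is the proof. One construction, given in Section 2, produces the transversal, compactness of the stabilizers, their Borel dependence on the point, and the isomorphism.

| Step | In [AP] | Here |
|---|---|---|
| The invariant set $D$ | Exhaustion, then correction of an almost invariant set | An explicit formula |
| A Borel transversal | Varadarajan's compact model, Rosiński's separation argument, Burgess's selection theorem | The largest point of each orbit |
| Compact stabilizers | Miller's theorem, an invariant measure, Weil's formula, a compactness criterion | One coordinate vanishes at infinity |
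| The Borel isomorphism | Theorems of Becker–Kechris, Kuratowski–Ryll-Nardzewski and Arsenin–Kunugui | A countable infimum |
| The measure class | Ergodic decomposition, the ergodic case, Mackey's uniqueness theorem | Tonelli's theorem |

None of the results in the middle column is invoked. Besides basic measure theory and topology, we use two textbook facts about standard Borel spaces.

- An injective Borel map is a Borel isomorphism onto a Borel set (Lusin–Souslin, [Ke, 15.2]).
- The image of a Borel set under a Borel map is measurable for the completion of any $\sigma$-finite Borel measure ([Ke, 21.10]). This is needed only for the easy implication (c)⇒(a).

The individual devices are classical. Smoothing along orbits by convolution is the idea behind Varadarajan's model [Va], and successive maximization is a standard way to select a point of a compact set. Identity (1) and the return-set estimate in Lemma 3 are used as in [AP].

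Sections 2 and 3 contain the whole proof of Theorem 1. Sections 4 and 5 treat the remaining lettered theorems of [AP].

## 2. The largest point of an orbit

No measure on $X$ appears in this section.

**Proposition 2.** *Let $X$ be a Borel $G$-space with a Borel function $\varphi\ge0$ such that $0<P\varphi<\infty$ everywhere. Then $X$ has a Borel transversal $W$, all stabilizers are compact, the map $\psi(w)=G_w$ is Borel on $W$, and*
$$\iota:X\to X_\psi,\qquad \iota(gw)=(w,gG_w),$$
*is an equivariant Borel isomorphism.*

**Proof.** Dividing $\varphi$ by the invariant function $P\varphi$, assume that $P\varphi=1$.

*Step 1: coordinates.* Choose a Borel injection $j:X\to[0,1]$, a continuous function $a_0:G\to(0,1]$ vanishing at infinity, and a dense sequence $a_1,a_2,\dots$ in the unit ball of the real space $L^1(G)$. Define Borel functions
$$u_0(x)=\int a_0(g)\,\varphi(g^{-1}x)\,d\lambda(g),\qquad u_n(x)=\int a_n(g)\,j(g^{-1}x)\,d\lambda(g)\quad(n\ge1).$$
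They take values in $[-1,1]$, and $u_0>0$. They separate points: if $u_n(x)=u_n(y)$ for all $n\ge1$, then $j(g^{-1}x)=j(g^{-1}y)$ for almost every $g$, so $x=y$.

Replacing $x$ by $hx$ in these integrals has the effect of replacing $a_n(g)$ by $a_n(hg)$. For $n\ge1$, the function $h\mapsto u_n(hx)$ is therefore continuous, by continuity of translation in $L^1(G)$. By dominated convergence, $h\mapsto u_0(hx)$ is continuous and vanishes at infinity.

Using Lusin–Souslin, identify $X$ through $(u_n)_{n\ge0}$ with a Borel subset of the compact cube $[-1,1]^{\mathbb N}$. Write $x_n=u_n(x)$, and let $d$ be a metric for the product topology. We have shown that for every $x\in X$,
$$g\mapsto gx\text{ is continuous, and }g\mapsto(gx)_0\text{ is positive and vanishes at infinity.}\tag{2}$$

*Step 2: the transversal.* Let $s(x)=(s_n(x))_{n\ge0}$ be the lexicographically largest point of the compact set $\overline{Gx}$. It is obtained by maximizing coordinate $0$, then coordinate $1$ among the maximizers, and so on. The resulting nested compact sets meet in one point. Clearly $s(hx)=s(x)$.

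The point $s(x)$ lies in the orbit itself. Indeed, if $g_kx\to s(x)$, then $(g_kx)_0\to s_0(x)\ge x_0>0$. By (2), a subsequence of $(g_k)$ converges to some $g$, and $s(x)=gx$.

To see that $s$ is Borel, take a countable dense set $Q\subseteq G$. We claim that
$$s_n(x)=\inf_{k\ge1}\ \sup\bigl\{(qx)_n:\ q\in Q,\ (qx)_i>s_i(x)-\tfrac1k\text{ for all }i<n\bigr\}.\tag{3}$$
Call the right side $t$. Since $s(x)$ is a limit of points of $Qx$, we have $t\ge s_n(x)$. Conversely, choose an admissible $q_k$ attaining the $k$-th supremum to within $1/k$. A limit point $z\in\overline{Gx}$ of $(q_kx)$ has $z_i\ge s_i(x)$ for $i<n$, and $z_n=t$. Maximality of $s(x)$ forces $t\le s_n(x)$.

By (3) and induction, each $s_n$ is Borel. Hence $W=\{x:s(x)=x\}$ is a Borel transversal.

*Step 3: the isomorphism.* Put
$$K(x)=\{g\in G:g\,s(x)=x\}.$$
This set is nonempty. By (2) it is compact, being closed and contained in $\{g:(g\,s(x))_0\ge x_0\}$. For $w\in W$ we have $K(gw)=gG_w$. In particular $G_w$ is compact, and so are its conjugates.

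If $L\subseteq G$ is compact and $L'$ is a countable dense subset of $L$, then by (2),
$$K(x)\cap L\ne\emptyset\iff\inf_{g\in L'}d(g\,s(x),x)=0.$$
This is a Borel condition on $x$, and it defines the set $LW$. Open subsets of $G$ are $\sigma$-compact, so $K:X\to\mathbf K(G)$ is Borel.

Thus $\psi=K|_W$ is Borel, and $\iota=(s,K)$ is an equivariant Borel bijection onto $X_\psi$. Its inverse is Borel by Lusin–Souslin. ∎

## 3. Proof of Theorem 1

**Lemma 3.** *Let $(X,\mu)$ be a nonsingular $G$-space and $f\in L^1_+(\mu)$.*

1. *A Borel function $\theta\ge0$ vanishes a.e. if and only if $P\theta$ does.*
2. *For Borel $A$, we have $S_f<\infty$ a.e. on $A\cap\{P1_A<\infty\}$.*
3. *If a Borel set $W$ meets each orbit at most once and its points have compact stabilizers, then $S_f<\infty$ a.e. on $GW$.*

**Proof.** 1. We have $\int P\theta\,d\mu=\int_G\int_X\theta(g^{-1}x)\,d\mu(x)\,d\lambda(g)$. By quasi-invariance, each inner integral vanishes exactly when $\theta=0$ a.e.

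2. Put $\theta=1_A/(1+P1_A)$, with $1/\infty=0$. The denominator is invariant, so $P\theta\le1$. By (1), $\int\theta S_f\,d\mu\le\int f\,d\mu<\infty$. Hence $S_f<\infty$ a.e. on $\{\theta>0\}$.

3. For compact $L\subseteq G$, $g\in G$ and $w\in W$, the set
$$R_{LW}(gw)=gG_wL^{-1}\tag{4}$$
is compact. The set $LW$ is measurable, so it contains a Borel set $A$ with $LW\setminus A$ null. By (4), $P1_A<\infty$ on $A$. Part 2 gives $S_f<\infty$ a.e. on $LW$. Countably many such sets cover $GW$. ∎

**Proof of (i).** Fix $f\in L^1_+(\mu)$ and put
$$\varphi=\frac f{1+S_f},\qquad D=\{0<P\varphi<\infty\}.$$
The set $D$ is Borel and invariant. By (1),
$$\int f\,P\varphi\,d\mu=\int\varphi\,S_f\,d\mu\le\int f\,d\mu<\infty,$$
so $P\varphi<\infty$ a.e. Lemma 3(1), applied to $\varphi1_{\{P\varphi=0\}}$, shows that $P\varphi>0$ a.e. on $\{\varphi>0\}=\{S_f<\infty\}$. Thus $\{S_f<\infty\}\subseteq D$ modulo $\mu$.

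By Proposition 2, $D$ has a Borel transversal and compact stabilizers. Let $\mu'\sim\mu$ be $\sigma$-finite, let $f'\in L^1_+(\mu')$, and let $S'_{f'}$ be the corresponding integral. Lemma 3(3) gives
$$\{S_f<\infty\}\subseteq D\subseteq\{S'_{f'}<\infty\}\qquad\text{modulo }\mu.$$
Exchanging $(\mu,f)$ and $(\mu',f')$ shows that the outer sets agree modulo $\mu$. This proves (i).

**Proof of (ii).** Proposition 2, applied to $D$, gives (a)⇒(c). Lemma 3(3) gives (c)⇒(a).

A Krengel space satisfies (c), since the graph of $\psi$ is a Borel transversal and the stabilizers are conjugates of the groups $\psi(w)$. It therefore satisfies (a). Isomorphisms preserve (a): by (i) we may transport $\mu$ and $f$, and then $S_f$ is transported too, since (1) determines it a.e. This proves (b)⇒(a).

For (a)⇒(b), we may assume that $X=D$ and that $\mu$ is a probability measure. Take $\iota=(s,K)$ from Proposition 2 and put $\nu=s_*\mu$. For Borel $A\subseteq X$,
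$$
\begin{aligned}
\mu(A)=0&\iff P1_A=0\quad\mu\text{-a.e.}\\
&\iff P1_A=0\quad\nu\text{-a.e.}\\
&\iff(\nu\otimes p)\{(w,g):gw\in A\}=0.
\end{aligned}
$$
The first equivalence is Lemma 3(1). The second holds because $P1_A=(P1_A)\circ s$. The third follows from Tonelli's theorem, since $p\sim\lambda$ and inversion preserves Haar null sets.

The last condition says that $\iota(A)$ is null in the Krengel space of $(W,\nu,\psi)$. So $\iota$ is the required isomorphism. ∎

## 4. Consequences

**Corollary 4** ([AP, Theorems E and F]). *An essentially free nonsingular action is totally dissipative if and only if it is isomorphic to a space $(W\times G,\nu\otimes\lambda)$ with $G$ acting by left translation. An ergodic nonsingular action is totally dissipative if and only if it is isomorphic to a coset space $G/H$ with $H$ compact.*

**Proof.** Both models satisfy (c), so they are totally dissipative. Conversely, use the isomorphism just constructed. In the free case $\psi(w)=\{e\}$ for $\nu$-a.e. $w$. In the ergodic case $\nu(B)=\mu(s^{-1}B)\in\{0,1\}$ for every Borel $B\subseteq W$, so $\nu$ is a point mass. ∎

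We recall the recurrence notions of [AP]. A Borel set $A$ is:

- *recurrent* if $R_A(x)$ is not relatively compact for a.e. $x\in A$;
- *Haar-recurrent* if $\lambda(R_A(x))=\infty$ for a.e. $x\in A$;
- *transient* if $R_A(x)$ is relatively compact for a.e. $x\in X$;
- *Haar-transient* if $\lambda(R_A(x))<\infty$ for a.e. $x\in X$.

A *positive* set means a Borel set of positive measure.

**Corollary 5** ([AP, Theorems B and B′]).

1. *Every Borel subset of $X\setminus D$ is Haar-recurrent, hence recurrent. Every positive subset of $D$ contains a positive set that is transient, hence Haar-transient. Either recurrence property together with either transience property determines $D$ modulo $\mu$.*
2. *Put $E_A=\{g:\mu(A\cap gA)>0\}$. If the action is conservative, then $\lambda(E_A)=\infty$ for every positive $A$. Otherwise $E_A$ is relatively compact for some positive $A$.*

**Proof.** 1. Haar-recurrence follows from Lemma 3(2). For compact $L\subseteq G$, the Borel set
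$$T_L=\{x\in D:K(x)\subseteq L\}\subseteq LW$$
is transient by (4). Countably many such sets cover $D$, which proves the second assertion.

Suppose that $D'$ has one of the stated pairs of properties. If $D\setminus D'$ were positive, it would contain a positive set that is both transient and recurrent. If $D'\setminus D$ were positive, it would contain a positive set that is both Haar-transient and Haar-recurrent. Both are impossible.

2. By Tonelli's theorem,
$$\int_A\lambda(R_A(x)\setminus E_A)\,d\mu(x)=\int_{G\setminus E_A}\mu(A\cap gA)\,d\lambda(g)=0.$$
So $\lambda(E_A)=\infty$ whenever $A$ is positive and Haar-recurrent. If the action is not conservative, some $T_L$ is positive. Since $K(gx)=gK(x)$, we have $E_{T_L}\subseteq LL^{-1}$. ∎

## 5. Maharam's theorem

This section is not needed for the results above. Following [AP], we now take $\nabla$ to satisfy the cocycle identity $\nabla_{gh}(x)=\nabla_g(hx)\nabla_h(x)$ everywhere. Such a version exists by Mackey's cocycle theorem and is needed to define the extension below.

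For a Borel cocycle $c:G\times X\to(0,\infty)$, let $X^c$ be $X\times\mathbb R$ with the measure $\mu\otimes e^t\,dt$ and the action
$$g(x,t)=(gx,\ t-\log c_g(x)).$$
The *Maharam extension* is $X^\nabla$. Theorem D of [AP] asserts, among other things, that it is conservative whenever $X$ is. This can fail when $G$ is not unimodular.

**Example.** Let the group of maps $x\mapsto ax+b$, $a>0$, act on $\mathbb R$ with Lebesgue measure. Then $d\lambda=a^{-2}\,da\,db$ and $\nabla_{(a,b)}=a$. The action is conservative, because
$$S_f(x)=\|f\|_1\int_0^\infty\frac{da}a=\infty.$$
Its Maharam extension $(x,t)\mapsto(ax+b,\,t-\log a)$ is free and transitive, hence totally dissipative. Condition (3) of Theorem D also fails, since
$$\lambda\{(a,b):af(ax+b)\ge r\}=\|f\|_1/r<\infty\qquad(r>0).$$

To correct the statement, let $\rho(E)=\lambda(E^{-1})$ be the right Haar measure. Write $d\rho=\Delta\,d\lambda$, where $\Delta$ is a continuous homomorphism, and put $c_g(x)=\nabla_g(x)/\Delta(g)$.

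**Theorem 6.** *The following are equivalent.*

1. *$(X,\mu)$ is conservative.*
2. *For every Borel cocycle $\Psi:G\times X\to(0,\infty)$ and a.e. $x$, there is $r>0$ with $\rho\{g:\Psi_g(x)\ge r\}=\infty$.*
3. *For every $f\in L^1_+(\mu)$ and a.e. $x$, there is $r>0$ with $\rho\{g:c_g(x)f(gx)\ge r\}=\infty$.*
4. *$X^c$ is conservative.*

*In condition 2 one can take $r=1$.*

For unimodular $G$ this is Theorem D of [AP]. Conditions 1 and 2 are those of [AP] for every $G$. The proof shortens their level-set argument, which goes back to Maharam [Ma] and Kaimanovich [Kai].

**Proof.** 1⇒2. For $k\in\mathbb N$, let $A_k$ be the Borel set of $x$ with $\rho\{g:\Psi_g(x)\ge1\}\le k$. Fix $x$ and put $N(r)=\rho\{g:\Psi_g(x)\ge r\}$. The cocycle identity and right invariance give
$$hx\in A_k\iff\Psi_h(x)\in I,\qquad I=\{r>0:N(r)\le k\}.$$
The set $I$ is empty or an increasing union of rays $[r_i,\infty)$ with $r_i\in I$. Therefore
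$$P1_{A_k}(x)=\rho\{h:\Psi_h(x)\in I\}\le k.$$
By Lemma 3(2), every $A_k$ is null. This is condition 2 with $r=1$.

2⇒3. Take $\Psi_g(x)=c_g(x)f(gx)/f(x)$.

3⇒4. The function $F(x,t)=\min\{1,f(x)^2e^{-2t}\}$ is positive and has integral $2\|f\|_1$ on $X^c$. The Radon–Nikodym derivative of $g$ on $X^c$ is $\nabla_g/c_g=\Delta(g)$. Hence, almost everywhere,
$$S_F(x,t)=\int_G\min\bigl\{1,(c_g(x)f(gx))^2e^{-2t}\bigr\}\,d\rho(g)=\infty.$$

4⇒1. If $T\subseteq X$ is positive and transient, so is $T\times\mathbb R\subseteq X^c$. Apply Corollary 5. ∎
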